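\documentclass[aps,prd,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Monochromatic pion beams for two neutrino detectors in Kamioka and Korea}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Studies of the Tokai-to-Kamioka-to-Korea experiment optimize the beam by scanning an off-axis angle. We drop this restriction and determine all pairs of neutrino spectra that pion decay can deliver to two sites. If each pion momentum is sent in its own direction, all pions between 2 and 10.5~GeV/$c$ give the same neutrino energy, 0.714~GeV, at both sites. At equal numbers of pion decays, a scan of such line beams is at least as sensitive as any off-axis beam, in any test and for any detector response. With equal lines, the signal cross section and the response cancel exactly between the sites. Assuming ideal optics and Hyper-Kamiokande yields per unit exposure, CP violation can then be established at $3\sigma$ for 70\% of the values of $\delta$, at the exposure of Dufour {\it et al.}, with no model of the signal cross section. A second line separates the mass hierarchies for every $\delta$. The results are analytic; no beam line has been designed or simulated.
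\end{abstract}

\maketitle

\section{Introduction}

Now that $\theta_{13}$ is known, the main targets of long baseline experiments are the CP phase $\delta$ and the mass hierarchy. Both can be reached by comparing $\nu_e$ appearance at two distances in one beam~\cite{MN97,MN01}. In the T2KK proposal~\cite{Ishitsuka}, identical water Cherenkov detectors are placed in Kamioka and Korea. Their spectra are selected by the off-axis technique~\cite{E889,McDonald}, in which pions of all momenta are focused along one axis and the detector is placed at an angle to it.

The original proposal put both detectors at $2.5^\circ$. Hagiwara, Okamura and Senda argued for a smaller angle in Korea~\cite{HOS}. Dufour, Kajita, Kearns and Okumura~\cite{Dufour} compared four angles using reconstructed events and found $1.0^\circ$ to be the best. It improved the hierarchy reach threefold, changed the CP reach little, and gave $3\sigma$ evidence of CP violation for 70\% of the values of $\delta$. The most complete later study, T2HKK~\cite{T2HKK}, favors Mt.~Bisul at $1.3^\circ$.

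These studies all choose among a few angles to a given beam, and all rely on a model of neutrino interactions. Pinheiro and Urrea find that agnostic $\nu_e$ cross section errors cost Hyper-Kamiokande about $4\sigma$ at maximal CP violation~\cite{PU}. Dolan {\it et al.} conclude that the model dependence cannot be removed entirely from the planned experiments~\cite{Dolan}. Recent model-independent tests of T and CP violation~\cite{SS,Cheng} address a different question, the dependence on the oscillation model.

In this article we let the direction of a pion depend on its momentum, and obtain four results.
\begin{itemize}
\item A wide band of pions can be steered so that the neutrinos are exactly monochromatic at both sites.
\item Two explicit conditions decide whether a given pair of spectra can be produced by pions.
\item Per pion decay, line beams match or exceed every other pion beam, including those of Refs.~\cite{Dufour,T2HKK}.
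\item They allow tests of CP violation and of the hierarchy in which the signal cross section does not appear.
\end{itemize}

Narrow spectra have been sought before by momentum selection~\cite{Kopp}, solenoid focusing~\cite{solenoid}, linear combinations of off-axis data~\cite{nuPRISM} and electron capture~\cite{Sato,Bernabeu}. We know of no earlier way to obtain sharp lines at two far sites from a broad pion spectrum.

We use the geometry of Ref.~\cite{Dufour}, with $L_1=295$~km for Kamioka and $L_2=1050$~km for Korea. Let $\alpha$ be the angle between the two sites as seen from the source. Off-axis angles of $2.5^\circ$ and $1.0^\circ$ require $\alpha\le3.5^\circ$, and the curvature of the Earth requires $\alpha\gtrsim3.4^\circ$. We take $\alpha=3.5^\circ$ and treat the decay region as a point.

\section{Pion direction vs.\ neutrino energy analysis}
\label{sec:kin}

In the pion rest frame the neutrino from $\pi\to\mu\nu$ is isotropic and has energy $E_*=29.79$~MeV. Let the pion have four-velocity $(\gamma,\mathbf u)$, and let $\hat n_k$ point to site $k$. The neutrino energy at that site and the flux per decay are~\cite{McDonald}
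\begin{equation}
E_k=\frac{E_*}{y_k},\quad y_k=\gamma-\mathbf u\cdot\hat n_k,\quad
\phi_k=\frac{(E_k/E_*)^2}{4\pi L_k^2}.
\label{eq:kin}
\end{equation}
The flux per decay depends on the pion only through the neutrino energy. We write $s=\sin(\alpha/2)$ and $c=\cos(\alpha/2)$, choose axes with $\hat n_{1,2}=(\pm s,0,c)$, and define
\begin{equation}
E_c=E_*/s=0.975~{\rm GeV},\qquad \bar y=(y_1+y_2)/2 .
\end{equation}

\medskip\noindent
{\bf Result 1.} {\it A pion can give the energies $(E_1,E_2)$ at the two sites if and only if $E_1E_2\le E_c^2$. The pions that can do so are exactly those with $\gamma_-\le\gamma\le\gamma_+$, where}
\begin{equation}
\gamma_\pm=\frac{\bar y}{s^2}\pm\frac cs\sqrt{\frac{y_1y_2}{s^2}-1}.
\label{eq:band}
\end{equation}
{\it Their direction must satisfy}
\begin{align}
u_x&=\frac{y_2-y_1}{2s},\qquad u_z=\frac{\gamma-\bar y}{c},\nonumber\\
u_y^2&=\frac{s^2}{c^2}(\gamma_+-\gamma)(\gamma-\gamma_-).
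\label{eq:steer}
\end{align}

\noindent{\it Proof.} The two equations $y_{1,2}=\gamma\mp su_x-cu_z$ fix $u_x$ and $u_z$ as stated. Insert them into $u_y^2=\gamma^2-1-u_x^2-u_z^2$, complete the square in $\gamma$, and use $\bar y^2/s^2-u_x^2=y_1y_2/s^2$. This gives
\begin{equation}
u_y^2=\frac{y_1y_2}{s^2}-1-\frac{s^2}{c^2}\Big(\gamma-\frac{\bar y}{s^2}\Big)^2 .
\end{equation}
A real $u_y$ exists if and only if $y_1y_2\ge s^2$ and $\gamma\in[\gamma_-,\gamma_+]$. On this interval $\gamma^2=1+\mathbf u^2\ge1$, and its midpoint is positive. Hence $\gamma\ge1$ throughout, and every solution is physical. $\square$

\medskip
We call a beam that obeys Eq.~(\ref{eq:steer}) a {\it line beam}. Its spectrum at each site is a single line, whatever the distribution of pion momenta within the band. Examples are given in Table~\ref{tbl:band}.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l||c|c|c|}
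\hline
Choice & $E_1$ & $E_2$ & Pion band\\
 & (GeV) & (GeV) & (GeV/$c$)\\
\hline
Equal lines & 0.714 & 0.714 & 1.99--10.5\\
First and second maxima & 0.595 & 0.706 & 1.76--12.0\\
Both first maxima & 0.595 & 2.117 & none\\
\hline
\end{tabular}
\caption{\label{tbl:band} Pion momenta that can be steered to a given pair of lines. The maxima are those in vacuum for $\Delta m^2=2.5\times10^{-3}$~eV$^2$.}
\end{center}
\end{table}

No straight beam has this property. For a pion of rapidity $\xi$ at angle $\theta$ to the site, $y=\sin\theta\cosh(\xi-\xi_0)$ with $\tanh\xi_0=\cos\theta$. Over a rapidity interval of length $\Delta\xi$, the energy therefore varies by a factor of at least $\cosh(\Delta\xi/2)$. For the first band in Table~\ref{tbl:band} this factor is 1.37.

We now consider arbitrary beams. Let $\Phi_k(E)$ be the unoscillated flux from pion decay at site $k$, and define
\begin{equation}
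\mu_k(dE)=4\pi L_k^2\,(E_*/E)^2\,\Phi_k(E)\,dE .
\end{equation}
By Eq.~(\ref{eq:kin}), $\mu_k$ counts the decays for which $E_k$ lies in $dE$. Let $T_k(x)$ be the $\mu_k$-weight of the energies above $x$.

\medskip\noindent
{\bf Result 2.} {\it Two spectra can be produced by one beam of $N$ decaying pions if and only if $\mu_1$ and $\mu_2$ both have total weight $N$ and}
\begin{equation}
T_1(x)+T_2(E_c^2/x)\le N\quad\mbox{\it for all }x>0 .
\label{eq:tail}
\end{equation}

\noindent{\it Proof.} Each decay is counted once in each $\mu_k$. By Result~1, no decay has both $E_1>x$ and $E_2>E_c^2/x$. The conditions are therefore necessary.

For the converse we pair the energies in opposite order, as in the classical Hoeffding--Fr\'echet coupling. For $0<t<N$ let $q_k(t)=\inf\{x:T_k(x)\le t\}$, so that $x<q_k(t)$ if and only if $T_k(x)>t$. With $t$ uniform on $(0,N)$, the energies $E_1=q_1(t)$ and $E_2=q_2(N-t)$ are distributed as $\mu_1$ and $\mu_2$.

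Suppose that $E_1E_2>E_c^2$ for some $t$. Choose $x<E_1$ with $E_c^2/x<E_2$. Then $T_1(x)>t$ and $T_2(E_c^2/x)>N-t$, which contradicts Eq.~(\ref{eq:tail}). So every pair is allowed, and Eq.~(\ref{eq:steer}) with $\gamma=\bar y/s^2$ gives a pion that produces it. $\square$

\medskip
In particular, $L^2\int\Phi\,dE/E^2$ is the same at every off-axis angle, for any hadron production and any focusing.

\subsection{Focusing tolerance}
\label{sec:tol}

For equal lines $u_x=0$, so the pions form a flat fan in the plane that bisects the two directions. At 0.714~GeV the largest transverse momentum is 130~MeV/$c$ and the largest deflection is $1.63^\circ$. With ideal optics, two magnets make this fan from a parallel beam. A dipole and a drift send each momentum to its own position, and separate the two charges. A second magnet, whose field integral depends on position, then sets $u_y$.

Suppose that a pion leaves with the wrong direction, so that its momentum is off by a vector $\Delta\mathbf p$. Its rapidity $\zeta$ relative to a correctly steered pion of the same energy obeys $2\sinh(\zeta/2)=|\Delta\mathbf p|/m_\pi$. A boost by $\zeta$ changes the energy of a massless particle by a factor between $e^{-\zeta}$ and $e^{\zeta}$. At both sites, therefore,
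\begin{equation}
|\Delta\ln E|\le\zeta\le|\Delta\mathbf p|/m_\pi .
\end{equation}
A width of 1\% is guaranteed by $|\Delta\mathbf p|\le1.4$~MeV/$c$, and a width of 5\% by 7~MeV/$c$. This is demanding, and we do not know what fraction of the produced pions a real system could steer so well.

\section{How to Compute the Event Rates}
\label{sec:rates}

Let $R_{fb}(E)$ be the cross section per unit mass for a neutrino of flavor $f$ and energy $E$ to give a selected event in bin $b$. It contains the nuclear physics, the efficiency and the energy reconstruction, and we assume nothing about its form. A detector of mass $M_k$ expects
\begin{equation}
n_{kb}=B_{kb}+\frac{M_k}{4\pi L_k^2E_*^2}\int\!\mu_k(dE)\,E^2\sum_fP_{\mu f}\,R_{fb}
\label{eq:rate}
\end{equation}
events. Here $P_{\mu f}$ is evaluated at $(L_k,E)$, and $B_{kb}$ comes from other sources such as muon and kaon decay.

Let $S_k$ be the total charged current $\nu_e$ appearance signal at site $k$, and $P_k$ the appearance probability. With equal lines and identical detectors, $N$, $E$ and $R$ are common to both sites. Hence
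\begin{equation}
r\equiv\frac{S_2}{gS_1}=\frac{P_2}{P_1},\qquad g=\frac{M_2L_1^2}{M_1L_2^2}.
\label{eq:ratio}
\end{equation}
For equal masses $g=0.0789$. Antineutrino running gives $\bar r$ in the same way. Equation~(\ref{eq:ratio}) is exact for every $R$. In an off-axis beam it fails, because each bin mixes energies with different values of $P_2/P_1$.

If the beam line is symmetric under $x\to-x$, all flux components are the same in the two directions, even with imperfect focusing. The measured $r$ is then an average of $P_2/P_1$ over the line, with positive weights. It lies between the extreme values of that ratio on the line, for every $R$. We treat the line as narrow from here on.

We use the exact three-flavor probability in constant density. Define $D=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$, $h=\Delta m^2_{21}s_{12}c_{12}$, $d=\Delta m^2_{21}\cos2\theta_{12}$ and $a=\pm2\sqrt2G_Fn_eE$. Upper signs refer to neutrinos. After $\theta_{23}$ and $\delta$ are rotated out, $2E$ times the Hamiltonian is, up to a multiple of the identity,
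\begin{equation}
H=\begin{pmatrix}Ds_{13}^2+a&c_{13}h&Ds_{13}c_{13}\\ c_{13}h&d&-s_{13}h\\ Ds_{13}c_{13}&-s_{13}h&Dc_{13}^2\end{pmatrix}.
\end{equation}
With $\lambda_i$ its eigenvalues, Sylvester's formula gives
\begin{align}
P&=\big|c_{23}W_2+s_{23}e^{\mp i\delta}W_3\big|^2,\nonumber\\
W_j&=\sum_i\frac{w_j(\lambda_i)\,e^{-i\lambda_iL/2E}}{\prod_{l\ne i}(\lambda_i-\lambda_l)},
\label{eq:prob}
\end{align}
where $w_2=c_{13}h(\lambda-D)$ and $w_3=s_{13}c_{13}[D(\lambda-d)-h^2]$. Thus $P=C_0+C_c\cos\delta+C_s\sin\delta$, as is well known~\cite{KTY}. Table~\ref{tbl:prob} lists the eigenvalues and coefficients at the two energies used below.

\begin{table*}[t]
\begin{center}
\begin{tabular}{|c|c|c||r|r|r||r|r|r||r|r|r|}
\hline
&&&\multicolumn{3}{c||}{Eigenvalues ($10^{-3}$ eV$^2$)}&\multicolumn{3}{c||}{Kamioka (\%)}&\multicolumn{3}{c|}{Korea (\%)}\\
$E$ (GeV)&Hierarchy&Mode&$\lambda_1$&$\lambda_2$&$\lambda_3$&$C_0$&$C_c$&$C_s$&$C_0$&$C_c$&$C_s$\\
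\hline
0.714&normal&$\nu$&0.01938&0.15823&2.50357&4.378&0.287&$-1.012$&5.113&0.378&$-3.687$\\
&&$\bar\nu$&$-0.15587$&0.03516&2.49683&3.772&0.268&0.939&4.414&0.383&3.352\\
&inverted&$\nu$&0.01941&0.15861&$-2.49683$&3.772&$-0.240$&$-0.947$&4.430&$-0.022$&$-3.407$\\
&&$\bar\nu$&$-0.15548$&0.03517&$-2.50357$&4.378&$-0.256$&1.019&5.097&0.017&3.669\\
\hline
1.400&normal&$\nu$&0.02416&0.29611&2.50745&1.720&0.266&$-0.207$&4.254&$-1.290$&$-1.292$\\
&&$\bar\nu$&$-0.29687$&0.03234&2.49411&1.605&0.258&0.200&0.980&$-0.558$&0.571\\
&inverted&$\nu$&0.02419&0.29765&$-2.49411$&1.605&$-0.255$&$-0.204$&0.982&0.592&$-0.543$\\
&&$\bar\nu$&$-0.29533$&0.03236&$-2.50745$&1.720&$-0.263$&0.211&4.252&1.352&1.214\\
\hline
\end{tabular}
\caption{\label{tbl:prob} Coefficients of $P=C_0+C_c\cos\delta+C_s\sin\delta$ from Eq.~(\ref{eq:prob}). The inputs are $s_{12}^2=0.309$, $s_{13}^2=0.022$, $s_{23}^2=0.5$, $\Delta m^2_{21}=7.5\times10^{-5}$~eV$^2$ and $|D|=2.5\times10^{-3}$~eV$^2$. The density is 2.8~g/cm$^3$ with electron fraction $1/2$, so that $|a|=0.15253$ and $0.29907$ in units of $10^{-3}$~eV$^2$.}
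\end{center}
\end{table*}

\section{Line energy analysis}
\label{sec:sens}

\subsection{Comparison with off-axis beams}

A {\it scan} is a sequence of line beams in which the setting is recorded with each event. We compare beams at the same number of pion decays and the same $B_{kb}$ per decay.

\medskip\noindent
{\bf Result 3.} {\it For every pion beam there is a scan with which any statistical test can be performed at the same level and power. The Poisson $\Delta\chi^2$ of the scan is at least that of the beam, also after minimizing over nuisance parameters in $P$, $R$ and $B$. For two fully specified hypotheses, the supremum of $\Delta\chi^2$ over all beams equals its supremum over single pairs of lines.}

\medskip\noindent{\it Proof.} Let $\omega(dE_1,dE_2)$ be the joint distribution of the two energies among the $N$ decays of the beam. By Result~1, every pair that occurs can be made as a line beam. Give that line beam $\omega(dE_1,dE_2)$ decays.

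Equation~(\ref{eq:rate}) is linear in $\mu_k$, and independent Poisson counts add. Summing the scan data over the settings therefore gives data with exactly the distribution of the original experiment, for all $P$, $R$ and $B$. This proves the first statement. It is a comparison of experiments in the sense of Blackwell~\cite{Blackwell}.

For true and tested rates $n$ and $n'$,
\begin{equation}
\Delta\chi^2=2\sum_{k,b}\Big[n'_{kb}-n_{kb}+n_{kb}\ln\frac{n_{kb}}{n'_{kb}}\Big].
\end{equation}
Each term is convex and homogeneous of degree one in $(n,n')$, and so is subadditive. Let $G(E_1,E_2)$ be the $\Delta\chi^2$ per decay of a line beam. Then
\begin{equation}
\Delta\chi^2_{\rm beam}\le\int G\,d\omega=\Delta\chi^2_{\rm scan}\le N\sup_{E_1E_2\le E_c^2}G .
\label{eq:dom}
\end{equation}
The first inequality holds at each value of the nuisance parameters. It therefore survives the addition of pull terms and the minimization. The right-hand side is the supremum over single pairs of lines. $\square$

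\medskip
The first inequality is strict whenever a bin mixes settings with different $n/n'$. The comparison is per decay and not per proton, since each setting uses only the pions in its band. If all pions lie in the band of the best pair, however, that pair is made from the very same pions.

A lowest-order estimate shows the size of the gain. Neglect matter and background, and let $\Delta_k=|D|L_k/4E_k$. At $\sin\delta=0$ one has $P\propto\sin^2\Delta_k$ and $\partial_\delta P\propto\Delta_k\sin^2\Delta_k$. By Eq.~(\ref{eq:rate}), the Fisher information on $\delta$ per decay is then at most a constant times $R_e(E_k)\sin^2\Delta_k$, where $R_e$ is the selected $\nu_e$ cross section. The baseline cancels, as Marciano observed~\cite{Marciano}.

Take $R_e$ constant. A beam broad enough to average the oscillation in Korea has $\langle\sin^2\Delta_2\rangle=1/2$, and by Result~2 its total weight is the same at every angle. This is consistent with the weak dependence of the CP reach on angle in Ref.~\cite{Dufour}. The second pair in Table~\ref{tbl:band} has $\sin^2\Delta_k=1$ at both sites, and so doubles the information from Korea.

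\subsection{CP violation}

We use equal lines and the statistic
\begin{equation}
\mathcal A=r-\bar r .
\end{equation}
Comparing neutrinos and antineutrinos at two baselines in this way goes back to Minakata and Nunokawa~\cite{MN01}. The line beam makes the comparison independent of $R$.

In the dominant term of $P_2/P_1$, matter rescales $\Delta_1$ and $\Delta_2$ by a common factor. This has no first-order effect if $\Delta_1\cot\Delta_1=\Delta_2\cot\Delta_2$, which holds near 0.72~GeV. We choose 0.714~GeV to allow for the solar terms. Table~\ref{tbl:null} shows that, for either hierarchy,
\begin{equation}
\sin\delta=0\ \Longrightarrow\ |\mathcal A|\le0.014,\quad r,\bar r\le1.25 .
\end{equation}
At $\delta=\pm90^\circ$, by contrast, $|\mathcal A|>1.2$. The test thus needs neither the cross sections nor the hierarchy.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c||c|c|r||r|r|}
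\hline
Hierarchy&$\delta$&$r$&$\bar r$&$\mathcal A$&\multicolumn{2}{c|}{Slopes}\\
\hline
normal&0&1.177&1.187&$-0.010$&$-1.0$&$-4.9$\\
normal&$\pi$&1.157&1.150&0.007&5.3&1.4\\
inverted&0&1.248&1.241&0.007&1.3&5.0\\
inverted&$\pi$&1.110&1.096&0.013&$-5.3$&$-1.3$\\
\hline
\end{tabular}
\caption{\label{tbl:null} The CP conserving predictions at 0.714~GeV. The slopes are the logarithmic derivatives of $r$ and $\bar r$ under a common rescaling of both baselines, from Eq.~(\ref{eq:prob}).}
\end{center}
\end{table}

Let $S$ and $B$ be the signal and total background at Kamioka in one mode. The background in Korea is taken to be $gB$. We give the four backgrounds independent errors of 5\%, the size used in Ref.~\cite{Dufour}. Propagating the Poisson and background errors through Eq.~(\ref{eq:ratio}) gives the variance of $r$,
\begin{equation}
v=\frac{rS+B}{gS^2}+\frac{r^2(S+B)}{S^2}+(1+r^2)\Big(\frac{0.05B}{S}\Big)^2 .
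\label{eq:var}
\end{equation}

The remaining errors are listed in Table~\ref{tbl:sys}. The first two follow from the slopes in Table~\ref{tbl:null}, because changing $E$ or $D$ rescales the phases, up to small matter and solar corrections. The third follows from the matter asymmetry $|\ln(P/\bar P)|\simeq0.15$ at each site. The last is obtained by rescaling $W_2$ in Eq.~(\ref{eq:prob}). The four signal cross section errors of Ref.~\cite{Dufour} have no counterpart here, and no neutrino energy has to be reconstructed.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Systematic uncertainty&Value&Effect on $\mathcal A/r$\\
\hline
Line energy, each mode&0.5\%&0.029\\
Mass splitting $|D|$&0.5\%&0.021\\
Density, each path&6\%&0.013\\
Site ratio, between modes&1\%&0.010\\
Solar to atmospheric ratio&25\%&0.005\\
\hline
Total&&0.04\\
\hline
\end{tabular}
\caption{\label{tbl:sys} Assumed errors other than those on the background. The site ratio is that of flux times efficiency. The last entry covers the mixing angles and $\Delta m^2_{21}$, including the octant of $\theta_{23}$.}
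\end{center}
\end{table}

In the Gaussian approximation, the median significance for rejecting CP conservation is
\begin{equation}
Z=\frac{|\mathcal A|-0.014}{\sqrt{v+\bar v+(1.25\times0.04)^2}} .
\label{eq:Z}
\end{equation}
We evaluate $v$ and $\bar v$ at $r=\bar r=1.25$, the upper bound under the null hypothesis.

To fix the event numbers, we {\it assume} that the line beam gives Kamioka the same yield per unit exposure as the Hyper-Kamiokande beam. The design report~\cite{HK} considers 187~kton, 1.3~MW and ten years divided 1:3 between the modes. It expects 1643 $\nu_e$ and 1183 $\bar\nu_e$ signal events at $\delta=0$ and $\sin^22\theta_{13}=0.1$, over backgrounds of 400 and 517. Rescaling to $\sin^22\theta_{13}=0.086$ and rounding, we use
\begin{align}
S&=300\,X P_1,& B&=400\,X,\nonumber\\
\bar S&=247\,X\bar P_1,& \bar B&=520\,X,
\end{align}
with $P_1$ and $\bar P_1$ in percent. The relative exposure $X$ is 1.84 for the 0.27~Mton, 1.66~MW and ten years of Ref.~\cite{Dufour}. Wrong-sign pions are assumed to be absorbed after the dipole. We take no credit for the background rejection that a known neutrino energy would allow.

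The results are presented in Table~\ref{tbl:result}. As an example, take the normal hierarchy, $\delta=26^\circ$ and $X=1.84$. Then $r=0.915$ and $\bar r=1.407$, and the denominator of Eq.~(\ref{eq:Z}) is 0.162, so that $Z\simeq3.0$. The 70\% of Ref.~\cite{Dufour} is recovered with the $\nu_e$ and $\bar\nu_e$ signal responses left completely free.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c||c|c|c|c|}
\hline
$X$&Hierarchy&\multicolumn{2}{c|}{$\delta$ (deg) with $Z\ge3$}&Fraction&$Z(-90^\circ)$\\
\hline
1&normal&$[35,146]$&$[-145,-38]$&61\%&5.1\\
1&inverted&$[34,146]$&$[-146,-35]$&62\%&5.3\\
1.84&normal&$[26,154]$&$[-154,-29]$&70\%&6.6\\
1.84&inverted&$[26,154]$&$[-155,-26]$&71\%&6.9\\
\hline
\end{tabular}
\caption{\label{tbl:result} Sensitivity to CP violation from Eq.~(\ref{eq:Z}). The hierarchy shown is the true one, and is not assumed in the test.}
\end{center}
\end{table}

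\subsection{Mass hierarchy}

The same statistic gives the hierarchy at $E=1.4$~GeV, an energy that pions above 3.3~GeV/$c$ can produce. It exceeds $E_c$, so by Eq.~(\ref{eq:tail}) no decay can deliver it to both sites. We therefore alternate between a beam steered for Korea and its mirror image, steered for Kamioka. With equal numbers of decays in each, Eq.~(\ref{eq:ratio}) holds again.

\medskip\noindent
{\bf Result 4.} {\it At 1.4~GeV, with the parameters of Table~\ref{tbl:prob}, $\mathcal A>0.8$ for the normal hierarchy and $\mathcal A<-0.8$ for the inverted hierarchy, for every $\delta$ and every signal response.}

\medskip\noindent{\it Proof.} Let $F_\pm=\pm(P_2\bar P_1-\bar P_2P_1)-0.8P_1\bar P_1$, with the upper sign for the normal hierarchy. We need $F_\pm>0$. With the probabilities in percent, Table~\ref{tbl:prob} gives
\begin{align}
F_+={}&2.760-0.970\cos\delta-2.012\sin\delta\nonumber\\
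&-0.066\cos2\delta-0.429\sin2\delta,\\
F_-={}&2.756+1.014\cos\delta+1.818\sin\delta\nonumber\\
&-0.072\cos2\delta-0.427\sin2\delta .
\end{align}
Bounding each harmonic by its amplitude, we find $F_+\ge2.760-2.234-0.435>0$ and $F_-\ge2.756-2.082-0.433>0$. $\square$

\medskip
To estimate the number of events needed, suppose that Kamioka records $S\ge1500$ with $B\le S$ in each mode. The same amplitude bound, applied to $1.25P_1-P_2$ in the suppressed mode, shows that the smaller of $r$ and $\bar r$ never exceeds 1.25. If the wrong hierarchy predicts $\mathcal A'$, its larger ratio is then at most $\rho=|\mathcal A'|+1.25\ge2.05$. Its distance from the true value of $\mathcal A$ is at least $\rho-0.45$.

By Eq.~(\ref{eq:var}), $(v+\bar v)/\rho^2$ decreases with $\rho$, so the significance is smallest at $\rho=2.05$. There $v+\bar v\le0.072$, which gives more than $5.9\sigma$ for every $\delta$. This figure includes statistical and background errors only. The run would be separate from the one at 0.714~GeV, and its length depends on the yield of hard pions, which we have not computed.

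\section{Conclusions}

We have determined all pairs of spectra that a pion beam can deliver to Kamioka and Korea. They include sharp lines at both sites, made from pions that span a factor of five in momentum. Per pion decay, scans of line beams match or exceed every off-axis configuration, including the $1.0^\circ$ design of Ref.~\cite{Dufour} and the Mt.~Bisul design of Ref.~\cite{T2HKK}. With equal lines the signal cross section and the detector response cancel. One statistic then tests CP conservation at 0.714~GeV without knowledge of the hierarchy, and gives the hierarchy at 1.4~GeV for every $\delta$.

Results 1--3 and the cancellation are exact. The significances are conditional on narrow lines, on the assumed yields and on backgrounds known to 5\%. They are not higher than those of Ref.~\cite{T2HKK}, which relies on a cross section model; the gain is that no such model is needed for the signal. We have not shown that a buildable beam would outperform T2HKK per proton on target. That requires a design and simulation of the optics of Sec.~\ref{sec:tol}.

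\begin{thebibliography}{99}
\bibitem{MN97} H.~Minakata and H.~Nunokawa, Phys. Lett. B {\bf 413}, 369 (1997), hep-ph/9706281.
\bibitem{MN01} H.~Minakata and H.~Nunokawa, JHEP {\bf 10}, 001 (2001), hep-ph/0108085.
\bibitem{Ishitsuka} M.~Ishitsuka, T.~Kajita, H.~Minakata and H.~Nunokawa, Phys. Rev. D {\bf 72}, 033003 (2005), hep-ph/0504026.
\bibitem{E889} D.~Beavis {\it et al.} (E889), report BNL-52459 (1995).
\bibitem{McDonald} K.~T.~McDonald, hep-ex/0111033.
\bibitem{HOS} K.~Hagiwara, N.~Okamura and K.~Senda, Phys. Lett. B {\bf 637}, 266 (2006); see also hep-ph/0607255.
\bibitem{Dufour} F.~Dufour, T.~Kajita, E.~Kearns and K.~Okumura, Phys. Rev. D {\bf 81}, 093001 (2010), arXiv:1001.5165.
\bibitem{T2HKK} K.~Abe {\it et al.}, Prog. Theor. Exp. Phys. {\bf 2018}, 063C01, arXiv:1611.06118.
\bibitem{PU} J.~P.~Pinheiro and S.~Urrea, arXiv:2604.20956.
\bibitem{Dolan} S.~Dolan, L.~Pickering, P.~Stowell, C.~Wilkinson and C.~Wret, arXiv:2605.28671.
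\bibitem{SS} T.~Schwetz and A.~Segarra, Phys. Rev. Lett. {\bf 128}, 091801 (2022); S.~S.~Chatterjee, S.~Patra, T.~Schwetz and K.~Sharma, arXiv:2608.15960.
\bibitem{Cheng} T.~Cheng, K.~J.~Kelly, M.~Knobbe and P.~A.~N.~Machado, arXiv:2610.37744.
\bibitem{Kopp} S.~E.~Kopp, Phys. Rep. {\bf 439}, 101 (2007), physics/0609129.
\bibitem{solenoid} K.~T.~McDonald, physics/0312022.
\bibitem{nuPRISM} S.~Bhadra {\it et al.} (nuPRISM), arXiv:1412.3086.
\bibitem{Sato} J.~Sato, Phys. Rev. Lett. {\bf 95}, 131804 (2005).
\bibitem{Bernabeu} J.~Bernab\'eu, J.~Burguet-Castell, C.~Espinoza and M.~Lindroos, JHEP {\bf 12}, 014 (2005).
\bibitem{KTY} K.~Kimura, A.~Takamura and H.~Yokomakura, Phys. Lett. B {\bf 537}, 86 (2002).
\bibitem{Blackwell} D.~Blackwell, Ann. Math. Statist. {\bf 24}, 265 (1953).
\bibitem{Marciano} W.~J.~Marciano, hep-ph/0108181; see also hep-ph/0610258.
\bibitem{HK} K.~Abe {\it et al.}, Hyper-Kamiokande Design Report, arXiv:1805.04163, Table XXXVI.
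\end{thebibliography}

\end{document}
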